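\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathrm{Diff}_{\partial}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\tr}{\operatorname{tr}}

\title{Gromoll filtration groups in even dimensions and fundamental groups of $\D(D^{2m+1})$}
\author{Claude}
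\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gromoll filtration group $\Gamma^n_3$ for every even $n\geq 6$. It is all of $\Theta_n$ unless $n$ is a power of $2$, in which case it has index $2$. The same answer holds for $\Gamma^n_6$ when $n\geq 26$. We also find the exact stage at which the filtration stops mapping onto $\coker J$ in dimensions $8$, $16$, $17$ and $18$, and we compute $\pi_1\D(D^d)$ for all odd $d\geq 11$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Gromoll filtration group $\Gamma^n_k$}
Write $\D(D^d)$ for the group of diffeomorphisms of $D^d$ supported in the interior, and $\Theta_n$ for the group of homotopy $n$-spheres, $n\geq 6$. A class in $\pi_{k-1}\D(D^{n-k})$ assembles to one diffeomorphism of $D^{n-1}$, and hence to a twisted sphere. The groups
\[
\Gamma^n_k=\operatorname{im}\big(\pi_{k-1}\D(D^{n-k})\longrightarrow\Theta_n\big)
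\]
form the decreasing filtration introduced by Gromoll \cite{Gromoll}. Cerf's theorem \cite{Cerf} says that $\Gamma_2^n=\Theta_n$, so $\Gamma^n_3$ is the first group to be determined.

Most results on these groups are lower bounds. They come from plumbing \cite{ABK,CSS23} and from compositions and Toda brackets \cite{CS,CSS18}. The work closest to ours is that of Wang \cite{Wang25}, who combined these methods to prove, among other things, that $\Gamma^{10}_4=\Theta_{10}$, $\Gamma_5^{18}=\Theta_{18}$ and $(\Z/2)^3\subset\Gamma_5^{17}$.

In the other direction, Weiss showed that the Milnor sphere does not lie in $\Gamma_3^{4m-1}$ (see \cite{Weiss86} and \cite[\S 6.6]{WW}). It follows that $\Gamma_3^{4m-1}=\Gamma_4^{4m-1}$ has index $2$ for $m\geq4$ \cite{Wang24,Wang25}. This obstruction comes from the signature and says nothing in even dimensions. Crowley, Schick and Steimle \cite[\S 3]{CSS23} observed that $\Gamma_3^{16}=0$ would follow from a claim of A'Campo about the derivative map, for which no written proof has appeared.

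\subsection{The relationship to $\pi_i\D(D^d)$}
For $d\geq 11$ there is an exact sequence
\[
0\longrightarrow\Theta_{d+3}/\Gamma_3^{d+3}\longrightarrow\Z/2\longrightarrow\pi_1\D(D^d)\longrightarrow\Theta_{d+2}\longrightarrow0 .
\]
Computing $\pi_1\D(D^d)$ therefore means finding $\Gamma_3^{d+3}$ and solving an extension problem. This was done for $d\equiv0\pmod 4$ in \cite{Wang24}, and for some individual odd values such as $d=15$ and $d=27$ in \cite{Wang24,Wang25}.

\subsection{Main results}

\subsubsection{Gromoll filtration groups}
For $j\geq 3$, let $\eta_j\in\pi^s_{2^j}$ be the class given by Mahowald's construction \cite{Mahowald}, in the form recalled in Section \ref{sec:eta}. Let $\Sigma_{\eta_j}\in\Theta_{2^j}$ be the corresponding homotopy sphere.

\begin{bigthm}\label{A}
Let $n\geq6$ be even.
\begin{itemize}
\item[(a)] If $n$ is not a power of $2$, then $\Gamma_3^n=\Theta_n$.
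\item[(b)] If $n=2^j$, then $\Theta_n/\Gamma_3^n\cong\Z/2$, generated by $\Sigma_{\eta_j}$.
\item[(c)] If $n\geq26$, then $\Gamma_6^n=\Gamma_5^n=\Gamma_4^n=\Gamma_3^n$.
\end{itemize}
\end{bigthm}

In particular $\Gamma_3^8=0$, $\Gamma_3^{14}=\Theta_{14}$ and $\Gamma_3^{16}=0$, so the whole filtration is determined in dimensions $8$ and $16$. Next we improve Wang's bounds in dimensions $17$ and $18$, and show that the new bounds are optimal.

\begin{bigthm}\label{B}
\begin{itemize}
\item[(a)] $\Gamma_6^{18}=\Theta_{18}$, but $\Gamma_7^{18}\neq\Theta_{18}$.
\item[(b)] $\Gamma_6^{17}$ maps onto $\coker J_{17}$, but $\Gamma_7^{17}$ does not. More generally, for $j\geq4$ no element of $\Gamma_7^{2^j+1}$ maps to $[\eta_j\eta]\in\coker J_{2^j+1}$.
\end{itemize}
\end{bigthm}

\subsubsection{Homotopy groups of $\D(D^d)$}

\begin{bigthm}\label{C}
\begin{itemize}
\item[(a)] For odd $d\geq11$,
\[
\pi_1\D(D^d)\cong\begin{cases}\Theta_{d+2}&\text{if $d+3$ is a power of $2$,}\\ \Theta_{d+2}\oplus\Z/2&\text{otherwise.}\end{cases}
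\]
\item[(b)] For even $d\geq14$,
\[
\pi_2\D(D^d)\cong\begin{cases}\Gamma_3^{d+3}&\text{if $d+4$ is a power of $2$,}\\ \Gamma_3^{d+3}\oplus\Z/2&\text{otherwise.}\end{cases}
\]
\end{itemize}
In each case the projection to the first summand is the Gromoll homomorphism.
\end{bigthm}

For example $\pi_1\D(D^{13})\cong\Theta_{15}$. This is one of the cases in which \cite{Wang25} leaves the splitting open.

\subsection{Strategy and organization}
Orthogonal calculus gives an obstruction to membership in $\Gamma^n_k$, with values in the homotopy orbits of an involution on Waldhausen's spectrum $\mathrm{Wh}^{\mathrm{Diff}}(*)$. The obstruction is complete in the concordance stable range. This framework is due to Weiss and Williams \cite{Weiss95,WW}. The difficulty is to evaluate the obstruction on spheres which do not bound parallelizable manifolds.

Our new tool is an equivariant map $f\colon\mathrm{Wh}^{\mathrm{Diff}}(*)\to\Sigma^\infty\RP^\infty$, built from the Brauer relation among the permutation representations of the Klein four-group. It carries the obstruction for a sphere to a norm of its class in $\coker J$ (Theorem \ref{comparison}). Norms commute with power operations, so they can be evaluated on $\eta_j$. This proves Theorem \ref{A}(b). It also gives enough information about $f$ and the involution to deduce from the Adem relations that the first obstruction vanishes in all other even dimensions.

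Section \ref{sec:tools} sets up the obstructions, and Section \ref{sec:values} evaluates the norms. The main theorems are proved in Section \ref{sec:proofs}. The map $f$ is constructed in Section \ref{sec:comparison}, which does not depend on Sections \ref{sec:values} and \ref{sec:proofs}. Homology and cohomology are reduced and have coefficients in $\F_2$.

\section{Orthogonal calculus, norms and a functional operation}\label{sec:tools}

\subsection{The first derivative}
For an inner product space $V$, let $\Top(V)$ be the group of homeomorphisms of $V$ fixing $0$. Put $F(V)=\Top(V)/O(V)$, $F(d)=F(\R^d)$ and $F(\infty)=\Top/O$. For $d\geq5$, smoothing theory gives $\D(D^d)\simeq\Omega^{d+1}F(d)$ and
\[
\Gamma^n_{n-d}=\operatorname{im}\big(\pi_nF(d)\to\pi_nF(\infty)=\Theta_n\big);
\]
see \cite{BL}, \cite[Essay V]{KS} and \cite[\S2]{CS}. Every $\Sigma\in\Theta_n$ lifts to $\pi_n\Top$. We say that the image $x\in\pi_nG=\pi_n^s$ of a lift \emph{represents} $\Sigma$. Up to a sign convention, $[x]\in\coker J_n$ is the Kervaire--Milnor class of $\Sigma$. Every $x\in\pi_n^s$ represents a sphere if $n\not\equiv2\pmod4$ or $n=18$ \cite{KM}.

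Let $\varsigma$ be the sign representation of $C_2$. For a spectrum $E$ with $C_2$-action, put
\[
E_V=(S^{V\otimes\varsigma}\wedge E)_{hC_2},\qquad E_d=E_{\R^d}.
\]
There are cofibre sequences
\begin{equation}\label{cofibre}
\Sigma^dE\longrightarrow E_d\longrightarrow E_{d+1}.
\end{equation}
The cohomology $H^*(E_0)$ is a module over $H^*(BC_{2+})=\F_2[\gamma]$. We write the Thom isomorphism as $H^*(E_d)=\gamma^dH^*(E_0)$. This notation is compatible with Steenrod squares and with the maps $E_d\to E_{d+1}$.

By \cite{Weiss95}, the functor $F$ has approximations $F(V)\to T_1F(V)\to F(\infty)$, and there is a fibre sequence
\begin{equation}\label{layer}
\Omega^{\infty+1}W_V\longrightarrow T_1F(V)\longrightarrow F(\infty).
\end{equation}
Here $W$, the suspension of the first derivative of $F$, is a spectrum with $C_2$-action. All of this is natural in the functor $F$. Waldhausen's theorem identifies the underlying spectrum of $W$ with $\mathrm{Wh}^{\mathrm{Diff}}(*)$ (\cite{Wald,WJR}; see also \cite{WW,RW}). We use the following facts.
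\begin{itemize}
\item[(W1)] $\pi_3W=\Z/2$, $\pi_5W=\Z$, and $\pi_iW=0$ for $i\leq2$ and for $i=4,6,8$ \cite{Rognes02,Rognes03}.
\item[(W2)] The first $k$-invariant of $W$ is $\beta\Sq^2$. Indeed, this is the only non-zero possibility, the Hatcher--Waldhausen map $G/O\to\Omega^{\infty+1}W$ is $8$-connected at $2$ \cite{Rognes02}, and the first $k$-invariant of $G/O$ is non-zero \cite[Chapter 4]{MM}.
\item[(W3)] $\pi_3\D(D^d)\otimes\Q\cong\Q$ for large odd $d$ \cite{FH}.
\end{itemize}

Let $X$ be a suspension and $a\colon X\to F(\infty)$ a pointed map. The connecting map of \eqref{layer} for $V=0$ gives a stable map
\[
w(a)\colon X\longrightarrow W_0 .
\]
By naturality in $V$, the map $a$ lifts to $T_1F(d)$ if and only if $w(a)$ becomes null in $W_d$. In particular, for $n-k\geq5$,
\begin{equation}\label{necessary}
\Sigma\in\Gamma^n_k\quad\Longrightarrow\quad w(\Sigma)=0\in\pi_nW_{n-k}.
\end{equation}

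\begin{lem}\label{stable}
If $k\geq3$ and $n-k\geq\max(2k+5,3k+1)$, then $F(n-k)\to T_1F(n-k)$ is $n$-connected, and the converse of \eqref{necessary} holds. This applies to $k=3$, $4$, $6$ when $n\geq14$, $17$, $25$, respectively.
\end{lem}

\begin{proof}
Let $e\geq n-k$. By smoothing theory, $\hofib(F(e)\to F(e+1))$ is $e$-connected, and its $(e+1)$-fold loop space is the concordance space $C(D^e)$. Its map to $\hofib(T_1F(e)\to T_1F(e+1))$ loops to the map from $C(D^e)$ to the stable concordance space \cite{Wald,WW}. Igusa's theorem \cite{Igusa} says that concordance stabilization is $r$-connected for $e\geq\max(2r+7,3r+4)$. Taking $r=k-1$, we find that the map of fibres is $(e+k)$-connected, hence $n$-connected. Induction and passage to the colimit show that the map between the fibres of $F(n-k)$ and $T_1F(n-k)$ over $F(\infty)$ is $n$-connected.
\end{proof}

Let $\iota\in H^3(W_0)$ be the bottom class, and put $\iota_n=\gamma^{n-3}\iota$. The class $\iota_n$ is defined on $W_d$ for $d\leq n-3$, and it detects $\pi_nW_{n-3}=\Z/2$.

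\begin{lem}\label{low}
\begin{itemize}
\item[(a)] The map $\pi_nW_{n-4}\to\pi_nW_{n-3}$ is an isomorphism.
\item[(b)] For odd $d$, the map $\Z=\pi_5W\to\pi_{d+5}W_d$ is injective.
\item[(c)] In degrees at most $5$, the $\F_2[\gamma]$-module $H^*(W_0)$ is generated by $\iota$, $\Sq^1\iota$ and $\Sq^2\iota$. Moreover $\Sq^3\iota$ is divisible by $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The map $\pi_3W\to\pi_{n-1}W_{n-4}$ is the projection to the coinvariants of $\Z/2$, so it is an isomorphism. Since $\pi_4W=0$, part (a) follows from \eqref{cofibre}.

The group $\pi_{d+5}W_d\otimes\Q$ is the group of coinvariants of $\pi_5W\otimes\Q$ twisted by $\varsigma^{\otimes d}$. It depends only on the parity of $d$. For large $d$ it is isomorphic to $\pi_{d+4}F(d)\otimes\Q=\pi_3\D(D^d)\otimes\Q$, by Lemma \ref{stable} and the finiteness of $\Theta_*$. So (b) follows from (W3).

By (W1) and (W2), the classes $\iota,\Sq^1\iota,\Sq^2\iota$ span $H^{\leq5}(W)$, and $\Sq^3\iota=0$ in $H^6(W)$. The kernel of $H^*(W_0)\to H^*(W)$ is $\gamma H^*(W_0)$ by \eqref{cofibre}. This gives (c).
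\end{proof}

\subsection{Norms for the Klein four-group}
For a finite abelian group $H$, let $\Sph^H$ be the fixed point spectrum of the genuine $H$-equivariant sphere. It is an $E_\infty$-ring with tom Dieck splitting
\[
\Sph^H\simeq\bigvee_{H'\leq H}\Sigma^\infty B(H/H')_+
\]
\cite[Chapter V]{LMS}. The summand for $H'$ is inflated from $H/H'$. We call the summand for $H'=1$ the \emph{free summand}. The norm functor from spectra to $H$-spectra \cite{HHR} is symmetric monoidal and preserves the zero object. It therefore induces a map
\[
N_H\colon\Omega^\infty\Sph\longrightarrow\Omega^\infty\Sph^H
\]
of multiplicative $E_\infty$-spaces with zero. Let $\psi_H\colon\Omega^\infty\Sph\to\Omega^\infty\Sigma^\infty BH_+$ be its free component, pointed at $0$.

Let $K=C_2\times C_2$, with $H^*(BK_+)=\F_2[t,\gamma]$. Let $H_1,H_2,H_3$ be the kernels of $t$, $t+\gamma$, $\gamma$, and write $i_r\colon BH_{r+}\to BK_+$ and $i_0\colon S^0\to BK_+$ for the inclusions. Put $Y=\Sigma^\infty\RP^\infty$, with trivial $C_2$-action. Then
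\[
Y_d=\Sigma^\infty\RP^\infty\wedge\RP^\infty_d,\qquad H^*(Y_d)=t\gamma^d\,\F_2[t,\gamma],
\]
where $\RP^\infty_d=\RP^\infty/\RP^{d-1}$. Let $q\colon\Sigma^\infty BK_+\to\Sigma^\infty BH_3\wedge BH_{1+}=Y_0$ be the projection.

For $n>0$, regard $x\in\pi_n^s$ as an element of the ring $\pi^0(S^n_+)$. Define
\[
\lambda(x)\in\pi_n\Sigma^\infty BK_+
\]
to be the free component of $N_K(1+x)$, and put $\bar\lambda(x)=q\lambda(x)\in\pi_nY_0$.

\begin{lem}\label{formula}
One has $\lambda(x)=i_0x+\sum_{r=1}^3i_r\psi_{C_2}(x)+\psi_K(x)$.
\end{lem}

\begin{proof}
The distributive law writes $N_K(1+x)$ as a sum over the $K$-orbits of subsets $T\subset K$. The term for $T$ is the transfer of $x^{\wedge T}$ from the stabilizer of $T$. The subsets with two elements are the cosets of the $H_r$. Those with three elements contribute $\tr_1^K(x^3)=0$, since products vanish in $\pi^0(S^n)$. Thus
\[
N_K(1+x)=1+\tr_1^Kx+\sum_r\tr_{H_r}^KN_{H_r}(x)+N_K(x).
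\]
Transfers preserve the isotropy group $H'$ in the tom Dieck splitting, and on free summands they are the maps $i_r$.
\end{proof}

Consequently a pointed map $g\colon X\to\Omega^\infty\Sph$ determines a stable map
\begin{equation}\label{Lambda}
\Lambda_g=q\Big(i_0g+\sum_ri_r\psi_{C_2}g+\psi_Kg\Big)\colon X\longrightarrow Y_0
\end{equation}
such that $\bar\lambda(gz)=\Lambda_gz$ for every unstable class $z\in\pi_nX$.

The following theorem links the two constructions. It is proved in Section \ref{sec:comparison}.

\begin{thm}[Comparison theorem]\label{comparison}
\begin{itemize}
\item[(a)] $\lambda$ vanishes on the image of $J$.
\item[(b)] There is a map $f\colon W\to Y$ of spectra with $C_2$-action such that $fw(\Sigma)=\pm\bar\lambda(x)$ in $\pi_nY_0$ whenever $x$ represents $\Sigma\in\Theta_n$.
\end{itemize}
In particular, if $\Sigma\in\Gamma^n_k$ and $n-k\geq5$, then $\bar\lambda(x)$ vanishes in $\pi_nY_{n-k}$.
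\end{thm}

\subsection{A functional operation}
Let $n\geq8$ be divisible by $4$. Let $M$ be either $S^n$ or a Moore space $S^{n-1}\cup_{2^s}e^n$. Let $y\colon M\to Y_0$ be a stable map which is zero on $H^{n-1}$, and let $C_y$ be its cofibre. Then $H^i(C_y)=H^i(Y_0)$ for $i<n$, so we can define
\[
R(y)=\Sq^4(t\gamma^{n-4})+\binom{n-4}{4}\Sq^2(t\gamma^{n-2})\in H^{n+1}(C_y).
\]
This class restricts to zero on $Y_0$. It therefore lies in the image of $\delta\colon H^n(M)\to H^{n+1}(C_y)$.

\begin{lem}\label{universal}
There are constants $\epsilon_0,\epsilon_1\in\F_2$, independent of $n$ and $M$, such that
\[
R(fw)=\delta w^*(\epsilon_0\iota_n+\epsilon_1\Sq^1\iota_{n-1})
\]
for every stable map $w\colon M\to W_0$ for which the left side is defined.
\end{lem}

\begin{proof}
Let $Z$ be the cofibre of $f$. Since $W_0$ is $2$-connected, $t$ lifts uniquely to $H^1(Z_0)$, and $\Sq^2t=0$ there. The class $\Sq^4t$ vanishes on $Y_0$. By Lemma \ref{low}(c) it equals $\delta(\epsilon_0\gamma\iota+\epsilon_1\Sq^1\iota)$ for some $\epsilon_0,\epsilon_1$. As $4$ divides $n$, the Cartan formula in $H^*(Z_0)$ gives
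\[
\Sq^4(t\gamma^{n-4})+\binom{n-4}{4}\Sq^2(t\gamma^{n-2})=\gamma^{n-4}\Sq^4t=\delta(\epsilon_0\iota_n+\epsilon_1\Sq^1\iota_{n-1}).
\]
Pull this back along the map $C_{fw}\to Z_0$.
\end{proof}

\begin{lem}\label{adem}
If $n$ is not a power of $2$, then every stable map $y\colon M\to Y_0$ is zero in cohomology and satisfies $R(y)=0$.
\end{lem}

\begin{proof}
By Wood's theorem \cite{Wood}, every element of degree $e$ in $\F_2[t,\gamma]$ is decomposable over the Steenrod algebra if $e+2$ has more than two ones in its binary expansion. This applies to $e=n-1$ and $e=n$. Since $H^*(Y_0)$ is a summand of $\F_2[t,\gamma]$, it follows that $y^*=0$, first in degree $n-1$ and then in degree $n$.

Put $m=n/2$ and $P^i=\Sq^{2i}$. For $k<m$ put $v_k=t\gamma^{2k}\in H^*(C_y)$. Then
\[
P^iv_k=\binom ki v_{k+i}\qquad(k+i<m).
\]
Since $m$ is even, this implies $P^1P^1v_k=0$ for $k\leq m-2$. In the Steenrod algebra we have
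\[
\Sq^1\Sq^{2b+1}=0,\qquad \Sq^{2a+1}\Sq^{2b+1}=P^1P^1P^{a-1}P^b\quad(a\geq1).
\]
So in degrees at most $n+1$, a product of two odd squares kills each $v_k$. Deleting these products from the Adem relations, we obtain
\[
P^aP^bv_k=\sum_i\binom{b-1-i}{a-2i}P^{a+b-i}P^iv_k\qquad(0<a<2b,\ k+a+b\leq m).
\]

Put $u_i=P^iv_{m-i}\in H^{n+1}(C_y)$. Let $r\geq2$ be the largest power of $2$ dividing $m$, so that $m\geq3r$. We have $P^iv_{m-2r}=0$ for $0<i<r$, and $P^rv_{m-2r}=v_{m-r}$. The relation for $P^rP^r$ has only terms with $0<i\leq r/2$. Applying it to $v_{m-2r}$ gives $u_r=0$.

If $r=2$, then $\binom{n-4}4$ is even and $R(y)=u_2=0$. If $r\geq4$, then $R(y)=u_2+u_1$. Apply the relation $P^2P^{r-1}=P^1P^r+P^rP^1$ to $v_{m-r-1}$. As $m-r-1\equiv-1\pmod{2r}$, the result is $u_2=u_1+u_r$. Hence $R(y)=0$.
\end{proof}

\section{Some values of $\lambda$}\label{sec:values}

\subsection{Norms of power operations}
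Let $\theta\in\pi^s_p$ be one of the $2$-primary Hopf classes $\nu$ and $\sigma$, so $p=3$ or $7$. For $l\geq1$, put
\[
X=\mathrm{Conf}_{2^l}(\R^2)_+\wedge_{\Sigma_{2^l}}(S^p)^{\wedge2^l},\qquad n=2^l(p+1).
\]
The homology of $X$ is the weight $2^l$ part of $\F_2[x_0,x_1,\dots]$, where $x_0$ has degree $p$ and $x_i=Q_1^ix_0$ has weight $2^i$ \cite{CLM}. Here $Q_0$ is the square and $Q_1$ is the next Dyer--Lashof operation. The top class is $x_l$, of degree $n-1$. All other monomials of this weight have lower degree and are divisible by a square. Let $\xi\in H^{n-1}(X)$ be dual to $x_l$.

Applying the multiplicative $E_2$-structure of $\Omega^\infty\Sph$ to $\theta\colon S^p\to\Omega^\infty\Sph$ gives a pointed map
\[
g\colon X\longrightarrow\Omega^\infty\Sph .
\]

\begin{lem}\label{power}
The map $\Lambda_g^*$ is zero outside degree $n-1$, and $\Lambda_g^*(t\gamma^{n-2})=\xi$.
\end{lem}

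\begin{proof}
The norm is multiplicative, so $N_Hg$ is the same power operation applied to $N_H\theta\in\pi_p\Sph^H$. Its effect on homology is found by evaluating the monomials above on the Hurewicz image of $N_H\theta$ in $H_*(\Sph^H)$.

\emph{Step 1: operations in $H_*(\Sph^{C_2})$.} Let $e_a$ generate the homology of the free summand in degree $a\geq0$. We claim that
\begin{equation}\label{DL}
Q_0e_a=0,\qquad Q_1e_a=e_{2a+1}.
\end{equation}
The multiplication of $\Sph^H$ corresponds to the product of finite $H$-sets; see \cite{BR}, where operations of this kind are studied. The product of two free $C_2$-orbits consists of two free orbits. These are interchanged by $C_2\wr C_2$, with stabilizer $\Delta\times C_2$, where $\Delta$ is the diagonal. Hence the extended square of the free summand maps to the free summand by the transfer to $B(\Delta\times C_2)$, followed by the projection to $B\Delta$.

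Write $H^*(B(\Delta\times C_2)_+)=\F_2[u,s]$. A class $c\in H^*(B(C_2\wr C_2)_+)$ restricts to
\[
\sum_{i,a}\langle c,Q_ie_a\rangle\,s^i(u^2+us)^a .
\]
The transfer of $u^k$ restricts to $u^k+(u+s)^k$, which is the $k$-th Newton polynomial in $s$ and $u^2+us$. For $k=2a$, the coefficient of $(u^2+us)^a$ is $\pm2$. For $k=2a+1$, the coefficient of $s(u^2+us)^a$ is $\pm(2a+1)$. This proves \eqref{DL}.

\emph{Step 2: the group $C_2$.} The geometric fixed points of $N_{C_2}\theta$ are $\theta$, so $N_{C_2}\theta=\theta\cdot1+\psi_{C_2}\theta$. Its restriction to the trivial group is the cup square of $\theta$ in $\pi^0(S^p)$, which is zero. Thus $\theta=-\tr\psi_{C_2}\theta$. The transfer $\Sigma^\infty BC_{2+}\to\Sph$ is zero in homology, and $\theta$ has Adams filtration one. So $\psi_{C_2}\theta$, and hence $N_{C_2}\theta$, has Hurewicz image $e_p$. By \eqref{DL}, the map $\psi_{C_2}g$ sends $x_l$ to $e_{n-1}$ and all other monomials to zero.

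\emph{Step 3: the group $K$.} Let $e_a^{(r)}\in H_a(\Sph^K)$ be the inflation of $e_a$ from $K/H_r$, and let $I$ be the span of all these classes. Inflation is a map of $E_\infty$-rings, so $Q_0I=0$ and $Q_1I\subset I$. Elements of $I$ have zero free component.

As $\theta$ lies in the image of $J$, Theorem \ref{comparison}(a) gives $\lambda(\theta)=0$. By Lemma \ref{formula} and Step 2, the Hurewicz image $h$ of $N_K\theta$ is congruent to $\sum_r(i_r)_*e_p$ modulo $I$. For $r'\neq r$, the isomorphism $K\cong K/H_r\times K/H_{r'}$ gives
\[
(i_r)_*e_p=e_0^{(r)}e_p^{(r')}.
\]
Both factors have square zero, so the Cartan formula shows that $Q_0$ and $Q_1$ kill this product. Therefore $h^2=0$ and $Q_1h\in I$. It follows that $N_Kg$ sends $x_l$ into $I$ and the other monomials to zero. Thus $\psi_Kg$ is zero in homology.

The term $i_0g$ in \eqref{Lambda} is also zero in homology. Finally, $t\gamma^{n-2}$ restricts non-trivially to $H_2$ and trivially to $H_1$ and $H_3$. The lemma follows.
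\end{proof}

\subsection{Dimension $2^j$}\label{sec:eta}
Let $n=2^j$. For $j\geq4$ take $\theta=\sigma$ and $l=j-3$. Mahowald \cite{Mahowald} constructs a stable map $z\colon S^n\to X$ whose projection to the top cell is $\eta$. Since $X$ is $(7n/8-1)$-connected, $z$ comes from a map of spaces. For $j=3$ take $\theta=\nu$ and $l=1$. Then $X=S^6\cup_2e^7$, and we let $z$ be a coextension of $\eta$. In all cases $\Sq^2\xi\neq0$ in the cofibre $C_z$. We put
\[
\eta_j=gz\in\pi^s_n .
\]

\begin{prop}\label{etaj}
For $j\geq3$ one has $R(\bar\lambda(\eta_j))\neq0$. Consequently $\epsilon_0=1$ and $w(\Sigma_{\eta_j})^*\iota_n\neq0$.
\end{prop}

\begin{proof}
Put $y=\bar\lambda(\eta_j)=\Lambda_gz$. The map $\Lambda_g$ extends to $C_z\to C_y$. Since $\binom{n-4}{4}$ is odd, Lemma \ref{power} shows that $R(y)$ pulls back to $\Sq^2\xi\neq0$. On the other hand, Theorem \ref{comparison} and Lemma \ref{universal} give $R(y)=\epsilon_0\,\delta\, w(\Sigma_{\eta_j})^*\iota_n$.
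\end{proof}

\subsection{Dimension $2^j+1$}

\begin{prop}\label{etaetaj}
For $n=2^j\geq16$, the class $\bar\lambda(\eta_j\eta)$ is non-zero in $\pi_{n+1}Y_{n-6}$.
\end{prop}

\begin{proof}
Let $y\in\pi_nY_{n-6}$ be the image of $\bar\lambda(\eta_j)$. The class in question is $y\eta$. Suppose that it vanishes, and choose an extension $y'\colon S^n\cup_\eta e^{n+2}\to Y_{n-6}$ of $y$.

We first arrange that $y'$ is zero in cohomology. This holds in degree $n$, since $y$ factors through $X$. So $y'^*$ kills the decomposables in degree $n+2$. A basis in that degree consists of the monomials $t^a\gamma^{n+2-a}$ with $1\leq a\leq8$. Those with $a$ even lie in the image of $\Sq^1$, and
\[
\Sq^2(t\gamma^{n-1})=t\gamma^{n+1}+t^2\gamma^n,\qquad
\Sq^2(t^3\gamma^{n-3})=t^5\gamma^{n-3}+t^4\gamma^{n-2}.
\]
Thus $y'^*$ is determined by its values on $t^3\gamma^{n-1}$ and $t^7\gamma^{n-5}$.

The homology classes dual to these two monomials are stably spherical, because the top cells of $\RP^3$, $\RP^7$, $\RP^{n-5}_{n-6}$ and $\RP^{n-1}_{n-6}$ split off stably. For the first two this follows from parallelizability, and for the third from the fact that $n-5$ is odd. For the last it follows from the existence of five independent vector fields on $S^{n-1}$. After changing $y'$ on the top cell, we may therefore assume that $y'^*=0$.

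Let $\omega\in H^{n+1}(C_{y'})$ be the class of the cell attached by $y$. Since $y'^*=0$, we have $\Sq^2\omega\neq0$. Put $m=n/2$ and $v_k=t\gamma^{2k}$. Proposition \ref{etaj} gives
\[
\omega=\Sq^4v_{m-2}+\Sq^2v_{m-1}.
\]
Moreover $v_{m-2}=\Sq^2v_{m-3}$ and $\Sq^4v_{m-3}=0$. The Adem relations for $\Sq^2\Sq^4$, $\Sq^2\Sq^2$ and $\Sq^4\Sq^4$ now give
\[
\Sq^2\omega=\Sq^1\big(\Sq^6\Sq^1v_{m-3}+\Sq^4\Sq^1v_{m-2}+\Sq^2\Sq^1v_{m-1}\big).
\]
The class in parentheses lies in $H^{n+2}(C_{y'})=H^{n+2}(Y_{n-6})$ and is a sum of monomials $t^{2a}\gamma^{2b}$. It is thus in the image of $\Sq^1$. Hence $\Sq^2\omega=0$, a contradiction.
\end{proof}

\subsection{Dimension 18}

\begin{prop}\label{dim18}
There is a class $x\in\pi^s_{18}$ such that $\bar\lambda(x)$ is non-zero in $\pi_{18}Y_{10}$.
\end{prop}

\begin{proof}
Take $\theta=\sigma$ and $l=1$. Then $X=S^{14}\cup_2e^{15}$, and $g$ is $\sigma^2$ on the bottom cell. Since $\sigma\nu=0$, it extends to a map $g'$ on $X'=X\cup_\nu e^{18}$. The class
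\[
(\nu,-2)\in\pi_{18}(S^{15}\vee S^{18})=\pi_{18}(X'/S^{14})
\]
has boundary $2\nu-2\nu=0$, so it lifts to a class $z\in\pi_{18}X'$. This map is zero in mod $2$ homology and projects to $\nu$ on $S^{15}$. Hence $\Sq^4\xi\neq0$ in $C_z$.

Put $x=g'z$. If $\bar\lambda(x)$ vanished in $Y_{10}$, then $\Lambda_{g'}$ would extend to a map $C_z\to Y_{10}$. This map would pull $t\gamma^{14}$ back to $\xi$, by Lemma \ref{power}, and $t\gamma^{10}$ back to zero. That is impossible, because
\[
\Sq^4(t\gamma^{14})=t\gamma^{18}=\Sq^8(t\gamma^{10})\quad\text{in }H^{19}(Y_{10}).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}\label{sec:proofs}

\subsection{Vanishing of the first obstruction}

\begin{lem}\label{relation}
In $H^6(W_0)$ one has $\Sq^3\iota=\gamma\Sq^2\iota+\gamma^2\Sq^1\iota+\gamma^3\iota$.
\end{lem}

\begin{proof}
By Lemma \ref{low}(c), there is a relation $\Sq^3\iota=c_2\gamma\Sq^2\iota+c_1\gamma^2\Sq^1\iota+c_0\gamma^3\iota$. Suppose that $w\in\pi_nW_{n-6}$ satisfies $\langle\iota_n,w\rangle=1$, and put $m_i=\langle\gamma^{n-3-i}\Sq^i\iota,w\rangle$. Then
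\[
m_3=c_2m_2+c_1m_1+c_0 .
\]
For $i=1,2,3$, the class $\Sq^i\iota_{n-i}$ vanishes on $w$. Expanding by the Cartan formula, we find
\[
(m_1,m_2,m_3)=\begin{cases}(0,1,0)&n\equiv0\pmod4,\\(1,0,0)&n\equiv1\pmod4,\\(1,1,1)&n\equiv3\pmod4.\end{cases}
\]

Such a class $w$ exists for $n=16$ by Proposition \ref{etaj}. It also exists for every odd $n\geq7$. Indeed, by \eqref{cofibre} the generator of $\pi_nW_{n-3}$ lifts successively to $W_{n-4}$, $W_{n-5}$ and $W_{n-6}$, using Lemma \ref{low}(a), then $\pi_4W=0$, then Lemma \ref{low}(b). Thus $c_2=c_0$, $c_1=c_0$ and $c_0+c_1+c_2=1$. So all three coefficients are $1$.
\end{proof}

\begin{prop}\label{vanishing}
Let $n\geq6$ be even and not a power of $2$, and let $M$ be $S^n$ or $S^{n-1}\cup_{2^s}e^n$. Then $w^*\iota_n=0$ for every stable map $w\colon M\to W_0$.
\end{prop}

\begin{proof}
Multiply the relation of Lemma \ref{relation} by $\gamma^{n-6}$. The Cartan formula gives
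\[
\Sq^3\iota_{n-3}+\Sq^2\iota_{n-2}=\begin{cases}\iota_n&n\equiv2\pmod4,\\ \Sq^1\iota_{n-1}&n\equiv0\pmod4.\end{cases}
\]
The left side vanishes on $M$, which settles the case $n\equiv2\pmod4$.

If $n\equiv0\pmod4$, we conclude that $w^*\Sq^1\iota_{n-1}=0$. By Lemma \ref{adem}, the map $fw$ is zero in cohomology, so $\delta$ is injective, and $R(fw)=0$. Since $\epsilon_0=1$, Lemma \ref{universal} gives $w^*\iota_n=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\subsubsection{Part (a)}
For $n\geq14$, Proposition \ref{vanishing} shows that $w(\Sigma)$ vanishes in $\pi_nW_{n-3}$ for every $\Sigma\in\Theta_n$. Lemma \ref{stable} gives $\Sigma\in\Gamma^n_3$. In the remaining dimensions, $\Theta_6=\Theta_{12}=0$, and $\Gamma_4^{10}=\Theta_{10}$ by \cite{Wang25}.

\subsubsection{Part (b)}
Proposition \ref{etaj} and \eqref{necessary} show that $\Sigma_{\eta_j}\notin\Gamma_3^n$. For $n\geq16$, the quotient $\Theta_n/\Gamma_3^n$ embeds in $\pi_nW_{n-3}=\Z/2$ by Lemma \ref{stable}. For $n=8$ we have $\Theta_8=\Z/2$.

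\subsubsection{Part (c)}
Let $\Sigma\in\Gamma_3^n$. The class $w(\Sigma)$ has finite order and vanishes in $\pi_nW_{n-3}$. By \eqref{cofibre}, the kernel of $\pi_nW_d\to\pi_nW_{d+1}$ is the image of $\pi_{n-d}W$. This kernel is zero for $d=n-4$ and $d=n-6$ by (W1). For the odd number $d=n-5$ it is torsion-free by Lemma \ref{low}(b). Hence $w(\Sigma)$ vanishes in $\pi_nW_{n-6}$, and Lemma \ref{stable} gives $\Sigma\in\Gamma_6^n$. \qed

\subsection{Proof of Theorem \ref{B}}
We use Toda's names and calculations \cite{Toda}. By \cite[Theorem 1.1]{CSS18}, the groups $\Gamma_6^{17}$ and $\Gamma_6^{18}$ contain spheres with non-zero $\alpha$-invariant. For the lower bounds it therefore suffices to treat the kernel of $\alpha$.

\subsubsection{Part (a)}
By \cite[\S3.3]{Wang25}, the kernel $\Z/8$ of $\alpha$ on $\Theta_{18}$ is generated by a plumbing pairing $\sigma_{10,7}(a,b)$. Here $a\in\pi_{10}SO(7)$ is $2$-primary, and $b\in\pi_7SO(10)$ comes from $\pi_7SO(8)$.

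We have $SO(7)/SO(5)=G_2/SU(2)$, with $\pi_{10}G_2=0$ \cite{Mimura} and $\pi_9S^3=\Z/3$. So $\pi_{10}(SO(7)/SO(5))$ has odd order, and $a$ comes from $\pi_{10}SO(5)$. Antonelli, Burghelea and Kahn \cite[Proposition 1.2.4]{ABK} prove that
\[
\sigma_{i,j}\big(\pi_iSO(j-r)\otimes\pi_jSO(i-s)\big)\subset\Gamma^{i+j+1}_{r+s+2}.
\]
Taking $r=s=2$ gives $\Gamma_6^{18}=\Theta_{18}$.

Now let $\Sigma$ be represented by the class $x$ of Proposition \ref{dim18}. By Theorem \ref{comparison}, $w(\Sigma)$ is non-zero in $\pi_{18}W_{10}$. Since $\pi_8W=0$, it remains non-zero in $\pi_{18}W_{11}$. So $\Sigma\notin\Gamma_7^{18}$ by \eqref{necessary}.

\subsubsection{Part (b)}
The kernel of $\alpha$ on $\coker J_{17}$ is generated by $[\eta\eta^*]$ and $[\nu\kappa]$. The first class comes from $\pi_5\D(D^{11})$, hence from $\Gamma_6^{17}$, by \cite[Lemma 2.2]{CSS23}. By Theorem \ref{A}(a), the exotic $14$-sphere comes from $\pi_{14}F(11)$. As in \cite{Wang25}, we compose with $\nu$. This gives an element of $\pi_{17}F(11)$ which maps to $[\nu\kappa]$. Hence $\Gamma_6^{17}$ maps onto $\coker J_{17}$.

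The assertion about $\Gamma_7^{2^j+1}$ follows from Proposition \ref{etaetaj} and the last sentence of Theorem \ref{comparison}. \qed

\subsection{Proof of Theorem \ref{C}}
Put $k=3$ in case (a) and $k=4$ in case (b), and let $n=d+k$. Then $n$ is even and $\pi_{k-2}\D(D^d)=\pi_{n-1}F(d)$. Lemma \ref{stable} gives an exact sequence
\[
\Theta_n\xrightarrow{\ w\ }\pi_nW_d\longrightarrow\pi_{n-1}F(d)\longrightarrow\Gamma^{n-1}_{k-1}\longrightarrow0 .
\]
By Lemma \ref{low}(a), the group $\pi_nW_d$ is $\Z/2$ and is detected by $\iota_n$. If $n$ is a power of $2$, the first map is onto by Proposition \ref{etaj}, and we are done.

Otherwise the first map is zero by Proposition \ref{vanishing}. To split the resulting extension, it suffices to lift each element $\Sigma\in\Gamma^{n-1}_{k-1}$ of order $2^s$ to an element of the same order. Extend $\Sigma$ to a map
\[
a\colon M=S^{n-1}\cup_{2^s}e^n\longrightarrow F(\infty).
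\]
The map $w(a)\colon M\to W_d$ is null on the bottom cell, since $\Sigma$ lifts to $F(d)$. It therefore factors through an element of $\pi_nW_d$. This element is zero, because $w(a)^*\iota_n=0$ by Proposition \ref{vanishing}. Thus $a$ lifts to $T_1F(d)$, and then to $F(d)$ by Lemma \ref{stable}. The restriction of this lift to $S^{n-1}$ has the required order. \qed

\section{Proof of the comparison theorem}\label{sec:comparison}

The $K$-sets $K\sqcup*\sqcup*$ and $K/H_1\sqcup K/H_2\sqcup K/H_3$ have isomorphic permutation representations. This is the classical Brauer relation for $K$. The resulting isomorphism between two powers of a vector space $V$ commutes with linear automorphisms of $V$. We measure its failure to commute with homeomorphisms.

\subsection{An equivariant homeomorphism}
Decompose the $K$-representation $V^K=\operatorname{Map}(K,V)$ into isotypical summands,
\[
V^K=V_0\oplus V_1\oplus V_2\oplus V_3 .
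\]
Here $V_0$ consists of the constant maps, and $V_0\oplus V_r=\operatorname{Map}(K/H_r,V)$ for $r=1,2,3$.

An element $h\in\Top(V)$ acts on $V^K$ by composition. This is a $K$-homeomorphism $h_K$ which preserves $V_0$ and each $V_0\oplus V_r$. Let $h_0$ be the product of $h_K|_{V_0}$ with the identity of the other three summands. For $r=1,2,3$, let $h_r$ be the product of $h_K|_{V_0\oplus V_r}$ with the identity of the other two. Define
\[
k(h)=h_1h_0^{-1}h_2h_0^{-1}h_3,\qquad\Phi(h)=h_K\,k(h)^{-1}.
\]

\begin{lem}\label{Phi}
\begin{itemize}
\item[(a)] $\Phi(h)$ fixes each $V_0\oplus V_r$ pointwise.
\item[(b)] $\Phi(ho)=\Phi(h)$ for $o\in O(V)$.
\item[(c)] $\Phi$ commutes with conjugation by isometries, and $\Phi(h\times\mathrm{id})=\Phi(h)\times\mathrm{id}$.
\end{itemize}
\end{lem}

\begin{proof}
Every factor of $k(h)$ preserves $V_0\oplus V_r$. On this subspace $h_{r'}$ agrees with $h_0$ for $r'\neq r$, so $k(h)$ agrees with $h_r=h_K$. This proves (a).

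Let $o^{(r)}$ act as $o$ on $V_r$ and as the identity on the other summands. Then $(ho)_0=h_0o^{(0)}$ and $(ho)_r=h_ro^{(0)}o^{(r)}$. For $r\geq1$, the map $o^{(r)}$ commutes with $h_{r'}$ whenever $r'\neq r$. Hence
\[
k(ho)=k(h)\,o^{(0)}o^{(1)}o^{(2)}o^{(3)}=k(h)\,o_K ,
\]
which gives (b). Part (c) is immediate from the definition.
\end{proof}

Put $U=V_0\oplus V_1\oplus V_2$. For $z\in U$ with $V_2$-component $z_2$, and for $s\in[0,1]$, set
\begin{equation}\label{homotopy}
\Phi_s(h)(z)=\Phi(h)(z-sz_2)-\Phi(h)(-sz_2).
\end{equation}
This is a $K$-map $U\to V^K$. Since $\Phi(h)$ is injective, it vanishes only at $z=0$. For $s=0$ it is $\Phi(h)|_U$, and for $s=1$ it is the inclusion, by Lemma \ref{Phi}(a). The homotopy is constant when $h$ is the identity. It is compatible with conjugation by isometries and with taking the product with an identity map.

\subsection{A map of orthogonal functors}
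For orthogonal $K$-representations $A$ and $B$, let $\mathcal M(A,B)$ be the space of $K$-maps $\phi\colon A\to B$ with $\phi^{-1}(0)=\{0\}$. Put
\[
L'(V)=\hofib\big(\mathcal M(V^K,V^K)\to\mathcal M(U,V^K)\big),
\]
where the fibre is taken over the inclusion. This is a continuous functor of $V$, pointed by the identity. Lemma \ref{Phi} and \eqref{homotopy} define a natural transformation $F\to L'$.

We now pass to stable maps. The space $\mathcal M(A,B)$ deformation retracts onto the subspace of positively homogeneous maps, through the maps
\[
z\longmapsto|z|^s\phi(z/|z|^s),\qquad0\leq s\leq1 .
\]
Positively homogeneous maps are closed under products and restrictions. They therefore define a subfunctor $L''\subset L'$, and the inclusion is an objectwise equivalence. Homogeneous maps in $\mathcal M(A,B)$ are proper, so they extend to one-point compactifications. Stabilizing, and using the suspension equivalences, which are natural in $V$, we obtain a map
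\[
L''(V)\longrightarrow\hofib\big(\Omega^\infty\Sph^K\to\Omega^\infty(\Sigma^\infty S^{V_3})^K\big).
\]
The map inside the parentheses is induced by $S^0\subset S^{V_3}$, and the fibre is taken over the image of $1$.

Subtract $1$ to move the base point to $0$, and project to the free summands. This is natural in $V$, because the tom Dieck splitting is natural in pointed $K$-spaces. The free summand of $(\Sigma^\infty S^{V_3})^K$ is
\[
\Sigma^\infty(S^{V_3})_{hK}=\Sigma^\infty BH_{3+}\wedge(S^{V\otimes\varsigma})_{hH_1},
\]
and it projects to $Y_V$. After inverting objectwise equivalences, we have constructed a natural transformation
\begin{equation}\label{FL}
F(V)\longrightarrow L(V):=\hofib\big(\Omega^\infty Y_0\to\Omega^\infty Y_V\big).
\end{equation}

\subsection{Proof of Theorem \ref{comparison}}
Let $h\colon S^n\to\Top(V)$ be a pointed map with image $x\in\pi_n^s$. As a family of stable self-maps of the sphere, $h$ is $1+x$. The families $h_K$, $h_r$ and $h_0$ then represent, respectively, $N_K(1+x)$, the inflation of $N_{K/H_r}(1+x)$, and the inflation of $1+x$ from the trivial group.

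Composition of self-maps induces the group structure on $\pi_n(\Omega^\infty\Sph^K,1)$. Classes inflated from proper quotients of $K$ have zero free component. Hence the free component of the class of $\Phi(h)$ is $\lambda(x)$. If $h$ takes values in $O(V)$, then $\Phi(h)$ is constant. This proves (a).

The functor $V\mapsto\Omega^\infty Y_V$ is homogeneous of degree one \cite{Weiss95}. So $L$ is polynomial of degree at most one, and its analogue of \eqref{layer} is the fibre sequence
\[
\Omega^{\infty+1}Y_V\longrightarrow L(V)\longrightarrow\Omega^\infty Y_0 .
\]
For $V=0$ the connecting map of this sequence is the identity, up to sign. Taking first derivatives of \eqref{FL} and suspending gives a map $f\colon W\to Y$ of spectra with $C_2$-action, together with a map from \eqref{layer} to this fibre sequence. By the previous paragraph, the map $F(\infty)\to\Omega^\infty Y_0$ of base spaces sends $\Sigma$ to $\bar\lambda(x)$. Naturality of connecting maps now gives $fw(\Sigma)=\pm\bar\lambda(x)$, which is (b). The last assertion follows from \eqref{necessary}. \qed

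\subsection{Further remarks}

\begin{rem}
Theorem \ref{comparison} involves no stable range, which is why it applies to $\Gamma_3^8$, $\Gamma_7^{17}$ and $\Gamma_7^{18}$. The lower bounds on the dimension in Theorems \ref{A}(c) and \ref{C} come only from Lemma \ref{stable}.
\end{rem}

\begin{rem}
Together with \cite{Wang24}, Theorems \ref{A} and \ref{C} determine the index of $\Gamma_3^n$ and the group $\pi_1\D(D^{n-3})$ for all $n\geq14$ with $n\not\equiv1\pmod4$. We do not settle the case $n\equiv1\pmod4$. The Kervaire sphere enters there, and $\lambda$ does not detect it.
\end{rem}

\appendix
\section{The Gromoll filtration: table of values}

\begin{center}
\begin{tabular}{lll}
\toprule
$n$ & Result & Reference\\
\midrule
$8$, $16$ & $\Gamma_3^n=0$ & Theorem \ref{A}(b)\\
$14$, $20$, $22$, $24$ & $\Gamma_3^n=\Theta_n$ & Theorem \ref{A}(a)\\
$17$ & $\Gamma_6^{17}$ maps onto $\coker J_{17}$, and $\Gamma_7^{17}$ does not & Theorem \ref{B}(b)\\
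$18$ & $\Gamma_7^{18}\subsetneq\Gamma_6^{18}=\Theta_{18}$ & Theorem \ref{B}(a)\\
even $n\geq26$, $n\neq2^j$ & $\Gamma_6^n=\Theta_n$ & Theorem \ref{A}(a), (c)\\
$2^j\geq32$ & $\Gamma_6^n=\Gamma_3^n$ has index $2$ & Theorem \ref{A}(b), (c)\\
$2^j+1\geq33$ & $\Gamma_7^n$ does not map onto $\coker J_n$ & Theorem \ref{B}(b)\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
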